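\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lcor}[Lthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\mf}{\mathfrak m}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[Finite order birational automorphisms of Fano hypersurfaces]{A short proof that Fano hypersurfaces of high degree have no finite order birational automorphisms}
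\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Ji, and Stapleton on torsion in the birational automorphism group of a very general hypersurface. It uses one degeneration and resolves no singularities. It also removes their parity assumption and lowers their bound: $\Bir(X)$ is torsion free when $X$ is very general of dimension $n\ge 2$ and degree $d\ge 3(n+3)/4$.
\end{abstract}

\maketitle

Let $X\subset\PP^{n+1}_\CC$ be a very general hypersurface of degree $d$, and let $\Bir(X)$ be its group of birational automorphisms. For $n\ge3$ and $d\ge n+1$ this group is trivial, by work of Matsumura and Monsky \cite{MM63} together with birational superrigidity when $d=n+1$ (see \cite{Kollar19}). Much less is understood for Fano hypersurfaces of higher index. Chen, Ji, and Stapleton \cite{CJS} proved that if $p$ is a prime and $d\ge p\lceil (n+3)/(p+1)\rceil$, with $n$ even when $p=2$, then all torsion in $\Bir(X)$ has $p$-power order. We give a simpler proof, which yields a little more.

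\begin{Lthm}\label{thm:main}
Let $X\subset\PP^{n+1}_\CC$ be a very general hypersurface of degree $d$ and dimension $n\ge1$, with $(n,d)\ne(1,3)$. If $p$ is a prime such that
\[
d\ge \frac{p(n+3)}{p+1},
\]
then the order of every torsion element of $\Bir(X)$ is a power of $p$.
\end{Lthm}

\noindent Plane cubics have torsion of every order, and their exclusion is implicit in \cite{CJS}. As in that paper, the cases $d\ge n+1$ come from the known results above, and the content of the theorem is the range $d\le n$.

\begin{Lcor}\label{cor:main}
If $n\ge2$ and $d\ge 3(n+3)/4$, then $\Bir(X)$ is torsion free.
\end{Lcor}

\noindent For example, in dimension $17$ this applies from degree $15$ on, whereas the corresponding corollary in \cite{CJS} starts at degree $20$.

The strategy is that of \cite{CJS}: specialize to a variety in characteristic $p$ with no birational automorphisms, and observe that torsion of order prime to $p$ survives. There it is carried out with three successive degenerations and an induction on $d$. It also relies on two other papers of Chen and Stapleton. One resolves mixed characteristic cyclic covers, after arbitrary base change, by sequences of weighted blowups \cite{CSend}. The other computes the $(n-1)$-forms on a resolution of the special fiber \cite{CSbir}. We use none of these results, and make three changes.
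\begin{enumerate}
\item The single equation $g^ph=p^pf$ reaches characteristic $p$ in one step, whether or not $p$ divides $d$.
\item The singularities of this family have the formal shape $uv=c$. Solving for $v$ shows that every exceptional divisor is ruled, so no resolution over the base is needed.
\item On the special fiber, the forms are computed on the smooth locus, and a short estimate shows that they acquire no poles over the singular points. The estimate needs only that a Hessian has rank at least three, which is why the parity of $n$ plays no role.
\end{enumerate}
Beyond standard algebraic geometry, the proof for $d\le n$ quotes two facts: the ruled residue theorem (Theorem~\ref{thm:rrt}), and the existence of a smooth hypersurface with no linear automorphisms.

Several ideas are borrowed. Specializing birational maps by means of the ruledness of exceptional divisors goes back to Abhyankar \cite{Abh} and Matsusaka--Mumford \cite{MaMu}. For $h=1$ our family is Mori's \cite{Mori}, as used by Koll\'ar \cite{Kollar95}, who discovered the differential forms; see \cite{Fia} for a recent application of them. Covers with an equation of the shape $y^ph=f$ occur in work of Okada \cite{Okada}. The idea of showing that Koll\'ar's forms are the only ones, and so recovering the base of the cover birationally, is due to Chen and Stapleton \cite{CSbir}; see also \cite[V.5.20]{Kollar96}.

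\medskip
\noindent\textbf{Notation.} We fix a prime $p$ and set $k=\overline{\mathbb F}_p$. Throughout, $R$ is a DVR with uniformizer $\pi$, fraction field $K$, and residue field $k$. A field over $k$ is \emph{ruled} if it has the form $E_0(\tau)$ with $k\subset E_0$ and $\tau$ transcendental over $E_0$.

\medskip
\noindent\textbf{Outline.} In \S\ref{sec:spec} we give a criterion, involving only the special fiber of a family, for all torsion in $\Bir$ of the generic fiber to have $p$-power order. In \S\ref{sec:cover} we construct a variety $Y$ over $k$ with $\Bir(Y)=\{1\}$. In \S\ref{sec:app} we degenerate a hypersurface to $Y$ and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Specializing finite order birational automorphisms}\label{sec:spec}

We use the following theorem of Nagata and Ohm, and only for discrete valuations.

\begin{theorem}[Ruled residue theorem \cite{Nagata,Ohm}]\label{thm:rrt}
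Let $M\subset M(t)$ be a simple extension of valued fields, with residue fields $\overline M\subset E$. If $E$ is not algebraic over $\overline M$, then $E=E_0(\tau)$ with $E_0$ finite over $\overline M$ and $\tau$ transcendental.
\end{theorem}

\begin{definition}
A Noetherian local ring of dimension $m\ge1$ is \emph{mild} if its maximal ideal has generators $u,v,z_1,\dots,z_{m-1}$, not necessarily minimal, such that
\[
uv\in(z_1,\dots,z_{m-1})+(u,v)^3 .
\]
\end{definition}

\begin{example}\label{ex:mild}
The following rings are mild when they have positive dimension.
\begin{enumerate}
\item A regular local ring: take $v=0$.
\item The local ring at any point where two smooth divisors in a smooth variety cross transversally, taken on their union: let $u,v$ be their equations.
\item The local ring at a closed point of a hypersurface in a smooth $k$-variety, where the equation is singular and has Hessian of rank at least $2$. Indeed, in any characteristic there is then a plane in the tangent space on which the quadratic term is nondegenerate, and so equals $uv$ in suitable coordinates. Let the $z_i$ be coordinates cutting out this plane.
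\end{enumerate}
\end{example}

\begin{lemma}\label{lem:ruled}
Let $\Xc$ be an integral scheme, flat and of finite type over $R$, with function field $L$ and special fiber $X_0$ of pure dimension $n$. Let $\xi\in X_0$ be a point such that $\Oc_{X_0,\xi}$ is mild. If a DVR $V$ with fraction field $L$ dominates $B=\Oc_{\Xc,\xi}$, and its residue field $E$ has transcendence degree $n$ over $k$, then $E$ is ruled.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $\xi$ and let $m=\dim\Oc_{X_0,\xi}$, so that $E$ has transcendence degree $m$ over $\kappa$. The completion $\widehat B$ contains a complete DVR $R'\supset R$ with uniformizer $\pi$ and residue field $\kappa$: lift a separating transcendence basis of $\kappa/k$ and apply Hensel's lemma. Put $C=R'[[z_1,\dots,z_{m-1}]]$. By mildness there is a surjection $C[[u,v]]\to\widehat B$ whose kernel contains a series $F\equiv uv$ modulo $\mf_C+(u,v)^3$.

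After a change of the variables $u,v$ we may assume that
\[
F=uv-c,\qquad c\in \mf_C.
\]
This is the usual normal form of a node (cf.\ \cite[2.23]{dJ}), and we recall the argument. Give $u,v$ weight $1$ and $\mf_C$ weight $2$. We can write $F=uv+au+bv-c$ with $a,b$ of weight at least $j=2$. In the variables $u+b$ and $v+a$, which define the same filtration, $F=(u+b)(v+a)-ab-c$. Since $ab$ has weight at least $2j$, this has the same form as before with $j$ replaced by $2j-1$. Repeating the substitution, we obtain the normal form in the limit.

The local homomorphism $B\to V$ extends to $\widehat B\to\widehat V\subset\widehat L$. From now on $z_i,u,v,c$ denote images in $\widehat L$. Let $M\subset\widehat L$ be the closure of the field $(\Frac R')(z_1,\dots,z_{m-1})$. It contains the image of $C$, and its residue field has transcendence degree at most $m-1$ over $\kappa$. Because $uv=c\in M$, we have $M(u,v)=M(t)$, where $t=u$ if $u\ne0$ and $t=v$ otherwise.

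The closure of $M(t)$ is a field containing the image of $C[[u,v]]$. It therefore contains $B$, and so is all of $\widehat L$. Thus $M(t)$ has residue field $E$. This is not algebraic over the residue field of $M$, so it is ruled by Theorem~\ref{thm:rrt}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Xc$ be an integral scheme, flat and proper over $R$. Suppose that the special fiber $X_0$ is reduced of pure dimension $n$, and that its local rings of positive dimension are mild. Suppose also that $X_0$ has a component $Y$ with $\Bir(Y)=\{1\}$ which is not birational to any other component. Then every torsion element of $\Bir_K(\Xc_K)$ has $p$-power order.
\end{proposition}

\begin{proof}
Otherwise the function field $L$ has a $K$-automorphism $\phi$ of prime order $\ell\ne p$. As $X_0$ is reduced, the local ring of $\Xc$ at the generic point of any component of $X_0$ is a DVR with uniformizer $\pi$. Let $V$ be the one belonging to $Y$.

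The DVR $\phi(V)$ dominates $R$, so by properness it dominates the local ring of $\Xc$ at some $\xi\in X_0$. Its residue field is $k$-isomorphic to $k(Y)$, which is not ruled because it has no automorphisms. By Lemma~\ref{lem:ruled}, $\xi$ is the generic point of a component. Then $\phi(V)=\Oc_{\Xc,\xi}$, so this component is birational to $Y$ and hence equals $Y$. Thus $\phi$ preserves $V$, and it acts trivially on the residue field $k(Y)$.

Choose $a\in L$ with $b=\phi(a)-a\neq0$. After multiplying $a$ by a power of $\pi$, we may assume that $b$ is a unit of $V$. Reducing the identity $\sum_{i=0}^{\ell-1}\phi^i(b)=0$ modulo $\pi$ gives $\ell\,\bar b=0$ in $k(Y)$, a contradiction.
\end{proof}

\section{An inseparable cover with no birational automorphisms}\label{sec:cover}

In this section we work over $k$ and assume that $p(n+3)/(p+1)\le d\le n$. Set
\[
e=n+3-d,\qquad r=d-pe.
\]
The two inequalities say exactly that $r\ge0$ and $e\ge3$. In particular $n\ge d\ge6$.

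\begin{construction}\label{con:Y}
Choose forms $g,h,f\in k[x_0,\dots,x_{n+1}]$ of degrees $e,r,d$ as follows.
\begin{itemize}
\item The hypersurface $Z=(g=0)$ is smooth and is preserved by no nontrivial projective transformation. Such a $g$ exists over every field once $n\ge2$ and $e\ge3$ \cite[Thm.~1.6]{Poonen}.
\item The hypersurface $H=(h=0)$ is smooth and transverse to $Z$. If $r=0$, then $h=1$ and $H$ is empty.
\item The form $f$ is general.
\end{itemize}
Let $T$ be the total space of $\Oc_Z(e)$, with fiber coordinate $y$, and let
\[
Y=(f-y^ph=0)\subset T.
\]
Write $\mu\colon Y\to Z$ for the projection, $U\subset Y$ for the smooth locus, and $\Oc(j)$ for the pullback of $\Oc_Z(j)$.
\end{construction}

In local computations we trivialize $\Oc_Z(1)$ and use \'etale coordinates $z_1,\dots,z_n$ on $Z$. The differential of the equation of $Y$ has no $dy$ term:
\[
\theta=df-y^p\,dh=\sum_i a_i\,dz_i,\qquad a_i=\partial_if-y^p\partial_ih.
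\]
The singular locus of $Y$ is defined by the $a_i$. Put $a_{ij}=\partial_i\partial_jf-y^p\partial_i\partial_jh$, so that $da_i=\sum_ja_{ij}\,dz_j$.

\begin{lemma}\label{lem:sing}
The scheme $Y$ is integral with finitely many singular points, and $(a_{ij})$ has rank at least $3$ at each of them. Moreover, $H^0(U,\Oc(j))$ is zero for $j<0$ and equals $k$ for $j=0$.
\end{lemma}

\begin{proof}
Fix a point $(P,y_0)\in T$. By varying $f$ we can prescribe the $2$-jet of $f-y_0^ph$ at $P\in Z$ arbitrarily. So it is $n+1=\dim T$ independent conditions on $f$ for $(P,y_0)$ to be a singular point of $Y$. That $(a_{ij})$ also has rank at most $2$ is a further nontrivial condition, as the jet $z_1z_2+z_3z_4$ shows. A dimension count gives the claims about singular points.

The graded ring $S=k[x_0,\dots,x_{n+1},y]/(g,f-y^ph)$, with $\deg y=e$, is a complete intersection of dimension $n+1$. Away from a subset of dimension at most one, $\Spec S$ is a $\mathbb G_m$-bundle over $U$. Hence $S$ is normal, and $H^0(U,\Oc(j))=S_j$. Since $S_0=k$, the ring $S$ is a domain and $Y$ is integral.
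\end{proof}

We now construct Koll\'ar's forms on $U$. There $\theta$ embeds the conormal bundle $\Oc(-d)$ as a subbundle of $\mu^*\Omega_Z$. The quotient $Q$ has rank $n-1$ and sits in an exact sequence
\[
0\to Q\to\Omega_U\to\Omega_{T/Z}|_U=\Oc(-e)\to0.
\]
Therefore
\[
\det Q\cong\mu^*\omega_Z(d)=\Oc(1),\qquad \omega_U\cong\Oc(1-e)=\Oc(d-n-2).
\]
The coordinates $x_0,\dots,x_{n+1}$ thus give linearly independent sections $\alpha_0,\dots,\alpha_{n+1}$ of $\det Q\subset\Omega_U^{n-1}$, with $\alpha_i/\alpha_j=x_i/x_j$.

Explicitly, let $\epsilon_1,\dots,\epsilon_n$ be a basis of $\mu^*\Omega_Z$ on an open subset of $Y$, and write $\theta=\sum b_j\epsilon_j$. For any $j$ with $b_j\neq0$, each $\alpha_i$ is a regular function times
\begin{equation}\label{eq:eta}
b_j^{-1}\,\epsilon_1\wedge\dots\wedge\widehat{\epsilon_j}\wedge\dots\wedge\epsilon_n .
\end{equation}
For the basis $dz_1,\dots,dz_n$ we have $b_j=a_j$, and the regular function is pulled back from $Z$.

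\begin{lemma}\label{lem:all}
The $\alpha_i$ form a basis of $H^0(U,\Omega_U^{n-1})$. If $H$ is nonempty, then $H^0(H,\Omega_H^{n-1})=0$.
\end{lemma}

\begin{proof}
The sections $\beta_{ij}=x_i\,dx_j-x_j\,dx_i$ generate $\Omega_{\PP^{n+1}}(2)$, so their pullbacks generate $Q(2)$. Let $\alpha$ be an $(n-1)$-form on $U$. The products $c_{ij}=\alpha\wedge\beta_{ij}$ are sections of $\omega_U(2)=\Oc(d-n)$. By Lemma~\ref{lem:sing} they vanish if $d<n$, and are constants if $d=n$. In the latter case the relations
\[
x_lc_{ij}+x_ic_{jl}+x_jc_{li}=0
\]
show that they vanish too. So $\alpha\wedge Q=0$, which means that $\alpha$ is a section of $\det Q=\Oc(1)$. As $e\ge3$, the space $H^0(U,\Oc(1))=S_1$ is spanned by the $x_i$.

If $\alpha$ is an $(n-1)$-form on $H$, then $\alpha\wedge\beta_{ij}\in H^0(H,\Oc_H(r-n))=0$ for all $i,j$, so $\alpha=0$.
\end{proof}

\begin{lemma}\label{lem:regular}
For every birational map $Y'\dashrightarrow Y$ from a smooth variety, the pullbacks of the $\alpha_i$ are regular on $Y'$.
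\end{lemma}

\begin{proof}
It suffices to check this along each prime divisor of $Y'$. Let $V\subset k(Y)$ be its local ring, with uniformizer $\tau$, and work in coordinates near the center of $V$ on the projective variety $Z$. If some $a_j^{-1}$ lies in $V$, we are done by \eqref{eq:eta} for the basis $dz_1,\dots,dz_n$. So assume that all the $a_j$ lie in $\tau V$.

Then $y\in V$. Otherwise $h=f/y^p$ and all the $\partial_jh=(\partial_jf-a_j)/y^p$ would vanish at the center, contrary to the transversality of $H$ and $Z$. So $V$ has a center on $Y$, and this is a singular point.

By Lemma~\ref{lem:sing} we may renumber so that $\epsilon_i=\sum_ja_{ij}\,dz_j$, for $i=1,2,3$, are part of a basis of $\mu^*\Omega_Z$ near that point. These three elements map to $da_1,da_2,da_3$. The coefficients $b_j$ of $\theta$ in the new basis generate the same ideal as the $a_j$. Choose $j$ so that the order $\nu\ge1$ of $b_j$ in $V$ is minimal; then $a_1,a_2,a_3\in\tau^\nu V$. The wedge product in \eqref{eq:eta} contains two of $da_1,da_2,da_3$, and
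\[
d(\tau^\nu a)\wedge d(\tau^\nu b)\in\tau^{2\nu-1}\Omega^2_{V/k}\qquad\text{for all }a,b\in V.
\]
Since $2\nu-1\ge\nu$, the form \eqref{eq:eta} has no pole.
\end{proof}

\begin{proposition}\label{prop:Y}
The group $\Bir(Y)$ is trivial, and $Y$ is not birational to $H$.
\end{proposition}

\begin{proof}
Let $\sigma\in\Bir(Y)$. By Lemma~\ref{lem:regular} with $Y'=U$ and Lemma~\ref{lem:all}, $\sigma^*$ acts on the span of the $\alpha_i$ by an invertible matrix. Since $\alpha_i/\alpha_j=x_i/x_j$, there is a projective transformation $A$ with $\mu\circ\sigma=A\circ\mu$. It preserves $Z$, so it is the identity, and $\sigma$ fixes $k(Z)$ pointwise. But $k(Y)=k(Z)(\sqrt[p]{f/h})$ is purely inseparable over $k(Z)$, so $\sigma=1$.

If $H$ were birational to $Y$, it would carry a nonzero regular $(n-1)$-form by Lemma~\ref{lem:regular}, contradicting Lemma~\ref{lem:all}.
\end{proof}

\section{Application to Fano hypersurfaces}\label{sec:app}

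We keep the notation and the assumptions of \S\ref{sec:cover}.

\begin{construction}\label{con:family}
Lift $g,h,f$ to forms over the Witt vectors $W(k)$, denoted by the same letters. Each residue class of $W(k)$ is uncountable, so we can choose the coefficients of $f$ to be algebraically independent over the field generated by those of $g$ and $h$. Then the coefficients of
\[
G=g^ph-p^pf
\]
are algebraically independent over $\QQ$. Let $K$ be any finite extension of $\Frac W(k)$, with ring of integers $R$. Compactify the total space of $\Oc(e)$ over $\PP^{n+1}_R$ to a $\PP^1$-bundle with fiber coordinates $[s:y]$, so that $s=0$ is the section at infinity. In this bundle define
\[
\Xc=(sg-py=y^ph-s^pf=0).
\]
\end{construction}

\begin{proposition}\label{prop:generic}
Every torsion element of $\Bir_K$ of the hypersurface $(G=0)\subset\PP^{n+1}_K$ has $p$-power order.
\end{proposition}

\begin{proof}
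Over $K$, the first equation of $\Xc$ gives $[s:y]=[p:g]$, and the second becomes $G=0$. So $\Xc_K$ is the smooth hypersurface in question.

In the special fiber $X_0$, the open set $s\ne0$ is $Y$ and its complement is $H$. Near $H$ we may set $y=1$. There the equation $h=s^pf$ defines a smooth variety, in which $X_0=(sg=0)$ is the union of the smooth divisors $s=0$ and $g=0$. These cross transversally because $H$ is transverse to $Z$. Hence $X_0$ is reduced of pure dimension $n$, and its components are the closure of $Y$ and, if $r>0$, the hypersurface $H$.

Thus $\Xc$ is cut out by two equations in a smooth $R$-scheme, with fibers of the expected dimension. So it is flat, and therefore integral. By Lemma~\ref{lem:sing} and the description near $H$, every local ring of $X_0$ of positive dimension is of one of the three kinds in Example~\ref{ex:mild}. Now apply Propositions~\ref{prop:criterion} and~\ref{prop:Y}.
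\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $d\le n$. Being very general, $X$ has an equation whose coefficients are algebraically independent over $\QQ$. Let $\phi\in\Bir(X)$ have finite order, and let $K_0\subset\CC$ be a finitely generated field which contains these coefficients and over which $\phi$ is defined. Since $\Frac W(k)$ has infinite transcendence degree over $\QQ$, we can embed $K_0$ in a finite extension $K$ of it so that the equation of $X$ is sent to $G$. Base change along this embedding preserves the order of $\phi$, so this order is a power of $p$ by Proposition~\ref{prop:generic}.

For $d\ge n+1$ the group $\Bir(X)$ is known to be trivial; we recall why. The hypotheses give $d\ge4$. If $d=n+1$, then $n\ge3$, and $\Bir(X)=\Aut(X)$ by birational superrigidity \cite{Kollar19}. If $d\ge n+2$, then $K_X$ is nef, so birational automorphisms are isomorphisms in codimension one. In either case they preserve the hyperplane class when $n\ge2$, as this class generates $\operatorname{Pic}(X)$, and so they are linear. For $n=1$, automorphisms of smooth plane curves of degree at least $4$ are also linear \cite[Thm.~1.1]{Poonen}. Finally, a very general hypersurface of degree $d\ge4$ has no nontrivial linear automorphisms (\cite{MM63}, \cite[\S1]{Poonen}).
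\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} applies with both $p=2$ and $p=3$, and an order that is a power of both primes equals $1$.
\end{proof}

\end{document}
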